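# When does the principal eigenvalue decide persistence? A sharp series test for nonlocal dispersal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the Fisher–KPP equation with an even dispersal kernel $J$ on $\mathbb R^N$. We ask for which $J$ the generalized principal eigenvalue $\lambda_p$ decides the dynamics in every habitat: extinction if $\lambda_p\ge0$, and convergence to a unique positive steady state if $\lambda_p<0$. For logistic growth we prove that it does whenever
$$\sum_{k\ge0}\big(2^{kN}\Psi_k^{3}\big)^{-1/5}=\infty,\qquad \Psi_k=\int\min(1,4^{-k}|z|^2)\,J(z)\,dz .$$
Under Feller's regularity condition, divergence is also necessary. If the series converges, some habitats have a continuum of steady states, even with $\lambda_p=0$, and this can happen in every dimension. Under the same condition, the partial sums give, up to constants, the largest local population that a nearly critical habitat can carry. We also prove that the four principal eigenvalues of Berestycki, Coville and Vo coincide for symmetric kernels with arbitrary integrable tails.

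## 1. Introduction

### 1.1 The question and previous results

A population with long-range dispersal is modelled by
$$u_t=\mathcal Ku+u\,g(x,u),\qquad \mathcal Ku(x)=\int_\Omega K(x,y)u(y)\,dy,\qquad x\in\bar\Omega. \tag{1}$$
The loss by emigration is included in $g$. Put $a=g(\cdot,0)$ and $A=\mathcal K+a$. Berestycki, Coville and Vo [BCV1] study four principal eigenvalues of $A$:

- $\lambda_p$ is the supremum of the $\lambda$ such that $(A+\lambda)\varphi\le0$ in $\Omega$ for some positive $\varphi\in C(\bar\Omega)$.
- $\lambda_p'$ is the infimum of the $\lambda$ such that $(A+\lambda)\psi\ge0$ in $\Omega$ for some nonzero $\psi\ge0$ in $C(\Omega)\cap L^\infty$.
- $\lambda_p''$ is the same infimum with $\psi\in C_c(\Omega)$.
- $\lambda_v=\inf\{-\langle Af,f\rangle:\|f\|_{L^2(\Omega)}=1\}$.

One of their stated motivations is to extend the following *persistence criterion* to general environments. A *steady state* means a positive, bounded, continuous stationary solution. Initial data are nonnegative, bounded and continuous, and convergence is locally uniform.

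> **(P)** If $\lambda_p\ge0$, every solution tends to $0$. If $\lambda_p<0$, there is exactly one steady state, and every nonzero solution tends to it.

The best previous results known to me are these.

* Versions of (P) hold in bounded domains [Co] and periodic media [CDM]. For almost periodic media see [OS].
* In $\mathbb R^N$, [BCV2] proves (P) for even, compactly supported kernels when the habitat is hostile outside a ball. For kernels with a moment of order $N+1$ it treats noncritical cases. It leaves uniqueness for general kernels open.
* [BCV1] proves that the four eigenvalues agree for symmetric kernels of bounded range. It leaves $\lambda_p'\le\lambda_p$ open for unbounded range, for lack of a Harnack inequality. Tong and Zhou [TZ] obtain such an inequality for one-dimensional operators with drift and superexponential tails.
* Maillard and Tough [MT] show, for general branching processes, that the analogue of $\lambda'_p$ decides survival when it is nonzero. They also show that either outcome can occur when it vanishes.
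* For *local* divergence-form diffusion with absorption of order $u^{1+q}$, $q\ge1$, Rossi and Tough [RT] prove (P) if $N\le2+4/q$. Above that dimension they construct infinitely many steady states. This settles conjectures of Berestycki and Graham [BG].

### 1.2 Setting

Fix $q>0$; logistic growth is $q=1$. Let $J$ be a bounded, even probability density on $\mathbb R^N$, positive near $0$. A *habitat* consists of the following data.

1. A nonempty connected open set $\Omega\subset\mathbb R^N$.
2. A symmetric Borel kernel $K$ on $\bar\Omega\times\bar\Omega$ with $0\le K(x,y)\le J(x-y)$. We require $K>0$ when $|x-y|<\varepsilon_0$, for some $\varepsilon_0>0$, and that $x\mapsto K(x,\cdot)$ be continuous into $L^1(\Omega)$.
3. A function $g\in C(\bar\Omega\times[0,\infty))$ such that $ug(x,u)$ is locally Lipschitz in $u\in[0,\infty)$, uniformly in $x$, and such that for some $\gamma>0$
$$v\,\big(g(x,u)-g(x,v)\big)\ge\gamma\,(v-u)^{1+q}\qquad(0\le u\le v). \tag{2}$$

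Then $a$ is bounded. For $2\le p\le\infty$, the operator $\mathcal K$ is a contraction of $L^p(\Omega)$ and maps it into $C_b(\bar\Omega)$. The basic example, with $\gamma=\min(1,q)$, is
$$u_t=J*u+a(x)u-u^{1+q}\quad\text{in }\mathbb R^N,\qquad a\in C_b(\mathbb R^N). \tag{3}$$

A *scale* is a sequence of Euclidean norms $|\cdot|_k$, $k\ge0$, with inner products $\langle\cdot,\cdot\rangle_k$, such that $2|x|_{k+1}\le|x|_k\le L|x|_{k+1}$ for some constant $L$. The standard scale is $|x|_k=2^{-k}|x|$. Other scales serve for anisotropic kernels. Put $B_k=\{|x|_k<1\}$, $V_k=|B_k|$, and
$$\Psi_k=\int\min(1,|z|_k^2)J(z)\,dz,\qquad \Phi_k=\min_{|e|_k=1}\int_{B_k}\langle z,e\rangle_k^2\,J(z)\,dz .$$
Then $0<\Phi_k\le\Psi_k$ and $\Psi_k\downarrow0$. We say that $J$ satisfies *Feller's condition* (cf. [Fe]) if
$$\inf_k\Phi_k/\Psi_k>0. \tag{F}$$
Finally, define
$$s_k=\big(V_k^{q}\Psi_k^{q+2}\big)^{-\frac1{q+4}},\quad \sigma_k=\big(V_k^{q}\Phi_k^{q+2}\big)^{-\frac1{q+4}},\quad S_n=\sum_{k=0}^ns_k,\quad \Sigma_n=\sum_{k=0}^n\sigma_k .$$
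Under (F) we have $S_n\asymp\Sigma_n$.

### 1.3 Results

**Theorem 1 (series test).**

(a) *If $S_\infty=\infty$, then (P) holds in every habitat.*

(b) *If $\Sigma_\infty<\infty$, then for every $\lambda\le0$ there is $a\in C_b(\mathbb R^N)$ with $\lambda_p=\lambda$ for which (3) has a continuum of steady states.*

*Hence, under (F), the criterion (P) holds in every habitat if and only if $S_\infty=\infty$.*

For logistic growth this gives the following table.

| Even kernel | (P) holds in every habitat if and only if |
|---|---|
| finite second moment | $N\le6$ |
| $J\asymp\lvert z\rvert^{-N-\alpha}(\log\lvert z\rvert)^\beta$ at infinity, $0<\alpha<2$ | $\alpha>N/3$, or $\alpha=N/3$ and $\beta\le5/3$ |
| $J\asymp\prod_i(1+\lvert z_i\rvert)^{-1-\alpha_i}$, $0<\alpha_i<2$ | $\sum_i1/\alpha_i\le3$ |

Indeed, in the standard scale $\Phi_k\asymp\Psi_k\asymp4^{-k}$ in the first row, and $\Phi_k\asymp\Psi_k\asymp2^{-\alpha k}(k+1)^\beta$ in the second. In the third row take $|x|_k^2=\sum_i4^{-2k/\alpha_i}x_i^2$, which gives $\Phi_k\asymp\Psi_k\asymp4^{-k}$.

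Thus heavy tails can destroy (P) even on the line and in the plane. Two further consequences for $q=1$ do not need (F). If $N\le6$, a finite moment of order $N/3$ guarantees (P). If $N\ge7$, every kernel has habitats in which (P) fails, since always $\Phi_k\gtrsim4^{-k}$ in the standard scale.

The test has a two-sided quantitative form. Let $\mathcal M(\delta)$ be the supremum of $\|u\|_{L^{q+2}(x+B_0)}$ over all $x$, all $a$ with $\lambda_p\ge-\delta$, and all steady states $u$ of (3).

**Theorem 2 (size of a nearly critical population).** *Let $\kappa=\frac{q+4}{q(q+2)}$. There are $c,C>0$, depending only on $N,L,q$, such that for all $n\ge0$*
$$c\,\Sigma_n^{-\kappa}\le\mathcal M(\Psi_n)\le C\,S_n^{-\kappa}.$$
*The upper bound holds in every habitat, with $C$ depending also on $\gamma$.*

For example, let $q=1$ and $\Phi_k\asymp\Psi_k\asymp2^{-\alpha k}$ in the standard scale. Finite variance is the case $\alpha=2$. As $\delta\to0$,
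$$\mathcal M(\delta)\asymp\begin{cases}\delta^{\,1-N/(3\alpha)},&N<3\alpha,\\ (\log1/\delta)^{-5/3},&N=3\alpha,\\ 1,&N>3\alpha.\end{cases}$$

The next theorem needs no condition on the tail of $J$. Part (a) settles the question of [BCV1] for symmetric kernels with an integrable convolution majorant.

**Theorem 3.** *In every habitat:*

(a) *$\lambda_p=\lambda_p'=\lambda_p''=\lambda_v$.*

(b) *(P) holds with $g+\mu$ in place of $g$, for all but countably many $\mu\in\mathbb R$.*

(c) *(P) holds if $a\le-1-\eta$ outside a bounded set, for some $\eta>0$.*

Evenness cannot be dropped, even for kernels with mean zero.

**Theorem 4.** *Let $J\in C_c(\mathbb R^N)$ be a probability density with $J(0)>0$ that is not even. Then there is $a\in C_b(\mathbb R^N)$ with $\lambda_p'<0<\lambda_p$ for which (3) has a steady state.*

So for continuous, compactly supported $J$ with $J(0)>0$, and $q=1$, *equation (3) satisfies (P) for all $a$ if and only if $J$ is even and $N\le6$.*

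The estimate behind Theorem 1(a) also applies to unbounded operators. Let $H$ be the Dirichlet realization of $(-\Delta)^s$ on $\Omega$, with $0<s\le1$. A bounded solution of $Hu=ug(x,u)$ means a bounded solution of $u=(\Lambda+H)^{-1}(\Lambda u+ug(x,u))$. By the resolvent identity, this notion does not depend on $\Lambda>0$.

**Corollary 5.** *If $N\le2s(1+2/q)$, then $Hu=ug(x,u)$ has at most one positive bounded solution. It has none if $H-a\ge0$ on $L^2(\Omega)$.*

For $s=1$ this recovers the uniqueness and nonexistence theorems of [RT] for the Laplacian, in this formulation.

**Scope and credit.** If (F) fails, the two series may disagree, and Theorem 1 then gives no answer. I do not treat nonsymmetric kernels of unbounded range.

The reduction of uniqueness to nonexistence at criticality appears in [RT]. Integral estimates for local logistic equations under spectral hypotheses appear in [PRS]. Identity (4) below is the ground state representation (cf. [FLS]). Our series has the form of the volume test for $p$-parabolicity [Ho], with $p=2+4/q$. Convexity in the square of the unknown is the device of [BBL].

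The main new steps are the control of long jumps in Section 2 and the local Poincaré inequality in Section 5. The latter needs no pointwise lower bound on $J$. No Harnack inequality is used.

## 2. The key estimate

This section uses only that $J$ is an even probability density, possibly unbounded, and that $K$ is symmetric with $0\le K(x,y)\le J(x-y)$. Throughout the paper, $C$ and $c$ denote positive constants depending only on $N,L,q,\gamma$. Put
$$m=q+2,\qquad r=2m/q,\qquad\text{so that}\qquad \frac1m+\frac1r=\frac12,\qquad s_k^{1-r}=V_k\Psi_k^{r/2}.$$

For $0\le w\in L^\infty(\Omega)$, extended by zero, define
$$\mathcal E_w(\zeta)=\frac12\iint_{\Omega\times\Omega} K(x,y)w(x)w(y)\big(\zeta(x)-\zeta(y)\big)^2dx\,dy .$$
Let $b\in L^\infty$, and let $\zeta$ be bounded with compact support. Expanding the square gives
$$\int\zeta^2w\,(\mathcal K+b)w=\mathcal E_w(\zeta)+\big\langle(\mathcal K+b)(w\zeta),w\zeta\big\rangle. \tag{4}$$
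The inequality $2f(x)f(y)\le f(x)^2\frac{\varphi(y)}{\varphi(x)}+f(y)^2\frac{\varphi(x)}{\varphi(y)}$ gives
$$\varphi>0,\quad(\mathcal K+b)\varphi\le0\quad\Longrightarrow\quad\langle(\mathcal K+b)f,f\rangle\le0\ \text{ for all }f\in L^2. \tag{5}$$

Set
$$\Gamma\zeta(x)=\Big(\int J(z)\big(\zeta(x+z)-\zeta(x)\big)^2dz\Big)^{1/2},\qquad \zeta_k(x)=\min\{1,(2-|x|_k)_+\}.$$
The function $\zeta_k$ equals $1$ on $B_k$ and vanishes outside $2B_k\subset B_{k+1}$. Since $|\zeta_k(x+z)-\zeta_k(x)|\le\min(1,|z|_k)$,
$$(\Gamma\zeta_k)^2\le\Psi_k,\qquad\int(\Gamma\zeta_k)^2\le CV_k\Psi_k. \tag{6}$$

Long jumps couple a ball to distant regions. We control them by taking a supremum over all translates.

**Lemma 2.1.** *Let $M_k=\sup_x\int_{x+B_k}w^m$. Then $M_k\le M_{k+1}\le CM_k$. If a bounded function $\zeta$ vanishes outside a translate of $B_j$, then*
$$\mathcal E_w(\zeta)\le CM_j^{2/m}\|\Gamma\zeta\|_r^2 .$$
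*The same statements hold with $(m,r)$ replaced by $(2,\infty)$.*

*Proof.* Both $B_{k+1}$ and $3B_k$ are covered by $C$ translates of $B_k$. This gives the first claim. For the second, we may assume that $\zeta$ vanishes outside $B_j$, and we replace $K$ by $J$.

A pair with $|x-y|_j<2$ contributes only if $x,y\in3B_j$. By $2w(x)w(y)\le w(x)^2+w(y)^2$ and Hölder's inequality, these pairs contribute at most
$$\frac12\int_{3B_j}w^2(\Gamma\zeta)^2\le CM_j^{2/m}\|\Gamma\zeta\|_r^2 .$$

If $|x-y|_j\ge2$, at most one of $x,y$ lies in $B_j$. With $T=\int_{|z|_j\ge2}J$, these pairs contribute at most
$$\int_{|z|_j\ge2}J(z)\int_{B_j}w(x)w(x+z)\zeta(x)^2\,dx\,dz\le M_j^{2/m}\,T\,\|\zeta\|_r^2 .$$
Finally, $T\zeta^2\le(\Gamma\zeta)^2$ pointwise. ∎

**Lemma 2.2.** *Let $p\in\{m,r\}$, $0\le f_k\le1$, $\int f_k^2\le CV_k$ and $b_k\ge0$. Then*
$$\Big\|\sum_k b_kf_k\Big\|_p^p\le C\sum_k b_k^pV_k.$$

*Proof.* The decreasing rearrangements satisfy $f_k^*(t)\le C\min(1,(V_k/t)^{1/2})$. Duality and the Hardy–Littlewood inequality $\int fh\le\int_0^\infty f^*h^*$ give
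$$\Big\|\sum b_kf_k\Big\|_p\le\Big\|\sum b_kf_k^*\Big\|_{L^p(0,\infty)}.$$
Put $\beta_k=b_kV_k^{1/p}$ and $\theta(t)=\min(t^{1/p},t^{1/p-1/2})$. Since $p>2$ and $V_{k+1}\ge2V_k$, we have $\sum_k\theta(t/V_k)\le C$ for all $t$. By Hölder's inequality,
$$t\Big(\sum b_kf_k^*(t)\Big)^p\le C\Big(\sum\beta_k\theta(t/V_k)\Big)^p\le C\sum\beta_k^p\,\theta(t/V_k).$$
Integrate against $dt/t$. ∎

**Proposition 2.3.** *Let $b\in L^\infty(\Omega)$ satisfy $\langle(\mathcal K+b)f,f\rangle\le\Psi_n\|f\|_2^2$ for all $f\in L^2$. Let $0\le w\in L^\infty(\Omega)$ satisfy $(\mathcal K+b)w\ge\gamma w^{1+q}$ on $\{w>0\}$. Then*
$$\sup_x\|w\|_{L^m(x+B_0)}\le CS_n^{-\kappa}.$$
*In particular, $w=0$ a.e. if $\mathcal K+b\le0$ on $L^2$ and $S_\infty=\infty$.*

*Proof.* By (4), every $\zeta\in C_c(\mathbb R^N)$ satisfies
$$\gamma\int w^m\zeta^2\le\mathcal E_w(\zeta)+\Psi_n\int w^2\zeta^2. \tag{7}$$
Fix $0\le i<j\le n+1$, and put
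$$S=\sum_{k=i}^{j-1}s_k,\qquad \zeta=S^{-1}\sum_{k=i}^{j-1}s_k\zeta_k.$$
Then $\zeta=1$ on $B_i$ and $\zeta=0$ outside $B_j$. Since $\Psi_n\le\Psi_k$ for $k\le n$, Minkowski's inequality gives
$$\Gamma\zeta+\Psi_n^{1/2}\zeta\le\frac2S\sum_{k=i}^{j-1}s_k\Psi_k^{1/2}f_k,\qquad f_k=\tfrac12\big(\Psi_k^{-1/2}\Gamma\zeta_k+\zeta_k\big).$$
By (6) and Lemma 2.2,
$$\|\Gamma\zeta+\Psi_n^{1/2}\zeta\|_r^r\le CS^{-r}\sum_{k=i}^{j-1}s_k^r\Psi_k^{r/2}V_k=CS^{1-r}.$$
Apply (7) to all translates of $\zeta$, using Lemma 2.1 and Hölder's inequality. Since $2(r-1)/r=(q+4)/m$, we get $M_i\le CM_j^{2/m}S^{-(q+4)/m}$.

We may assume $M_0>0$. Then
$$\Big(\sum_{k=i}^{j-1}s_k\Big)^{q+4}\le C\,M_j^2\,M_i^{-m}. \tag{8}$$
For $\ell\ge0$, let $I_\ell=\{k\le n:2^\ell M_0\le M_k<2^{\ell+1}M_0\}$. If $I_\ell$ is nonempty, it is an interval $\{i,\dots,j-1\}$, and $M_j\le CM_{j-1}\le 2CM_i$. So (8) gives
$$\sum_{k\in I_\ell}s_k\le C(2^\ell M_0)^{-q/(q+4)}.$$
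Summing over $\ell$ yields $S_n\le CM_0^{-q/(q+4)}$, which is the claim. ∎

## 3. The four eigenvalues: proof of Theorem 3(a)

Clearly $\lambda_p'\le\lambda_p''$, and (5) gives $\lambda_p\le\lambda_v$. Testing with nonnegative functions concentrated near a point gives
$$a\le-\lambda_v. \tag{9}$$
Three inequalities remain.

**Proof that $\lambda_v\le\lambda_p$.** Let $\lambda<\lambda_v$ and $h=e^{-|x|^2}$. The integral $\varphi=\int_0^\infty e^{t(A+\lambda)}h\,dt$ converges in $L^2$. It is nonnegative, because $A$ plus a large constant preserves positivity. It solves $(A+\lambda)\varphi=-h$, so
$$\varphi=\frac{\mathcal K\varphi+h}{-\lambda-a}\quad\text{a.e.}$$
By (9), the right side is continuous and positive on $\bar\Omega$. It is therefore a test function showing $\lambda\le\lambda_p$.

**Proof that $\lambda_p''\le\lambda_v$.** Let $\lambda>\lambda_v$. If $a+\lambda>0$ somewhere in $\Omega$, a bump supported there shows $\lambda_p''\le\lambda$.

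Otherwise choose $0\le f\in C_c(\Omega)$ and $\varepsilon>0$ such that $\langle\mathcal Kf,f\rangle>\int df^2$, where $d=\varepsilon-\lambda-a\ge\varepsilon$. Take $\chi\in C_c(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ on $\operatorname{supp}f$. Put $\theta=\chi d^{-1/2}$.

The operator $\theta\mathcal K\theta$ is self-adjoint and Hilbert–Schmidt, with a nonnegative kernel. Its Rayleigh quotient at $d^{1/2}f$ exceeds $1$. Hence it has an eigenvalue $\nu>1$ with an eigenfunction $e\ge0$. The nonzero function $\psi=\theta e$ satisfies $\nu\psi=\theta^2\mathcal K\psi$. Thus $\psi\in C_c(\Omega)$, and
$$\mathcal K\psi\ge\chi^2\mathcal K\psi=\nu d\psi\ge-(a+\lambda)\psi .$$

**Proof that $\lambda_v\le\lambda_p'$.** Let $\psi\ge0$ be bounded, continuous and nonzero, with $(A+\lambda)\psi\ge0$. Suppose that $\lambda<\lambda_v$. By (4),
$$(\lambda_v-\lambda)\int\psi^2\zeta^2\le\mathcal E_\psi(\zeta).$$
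Use all translates of $\zeta_k$, and Lemma 2.1 with exponents $(2,\infty)$. With $M_k=\sup_x\int_{x+B_k}\psi^2\in(0,\infty)$, we obtain $(\lambda_v-\lambda)M_k\le C\Psi_kM_k$. This contradicts $\Psi_k\to0$. ∎

## 4. Extinction, uniqueness and convergence

**Lemma 4.1.** *Let $g$ be any continuous function that decreases to $-\infty$ in $u$ for each $x$. Let $u\ge0$ be bounded, measurable and not a.e. zero, with $\mathcal Ku+ug(x,u)=0$ a.e. Then there is a steady state that equals $u$ at every point where $u$ satisfies the equation.*

*Proof.* If $\mathcal Ku(x)=0$, then $u=0$ a.e. near $x$. By the equation and continuity, $\mathcal Ku=0$ near $x$. So the zero set of $\mathcal Ku$ is open and closed in $\bar\Omega$. It is not all of $\bar\Omega$, since $u$ is not a.e. zero. Hence it is empty.

The function $v\mapsto\mathcal Ku(x)/v+g(x,v)$ is jointly continuous and strictly decreasing from $+\infty$ to $-\infty$. Its unique zero is therefore a continuous positive function of $x$. This is the required steady state. ∎

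Equation (1) is a locally Lipschitz, order-preserving ODE in the positive cone of $C_b(\bar\Omega)$. By (2), $g(x,u)\le a(x)-\gamma u^q$, so large constants are supersolutions. A solution starting from a stationary sub- or supersolution is monotone in time. By dominated convergence, its limit solves the stationary equation at every point.

By Lemma 4.1, that limit is either zero a.e. or a steady state. When the limit is continuous, Dini's theorem makes the convergence locally uniform. In particular, *every nonzero subsolution $u\ge0$ in $C_b$ lies below a steady state.* Neither Lemma 4.1 nor these facts use the symmetry of $K$.

**Lemma 4.2.** *If (P) fails, then either $\lambda_p\ge0$ and there is a steady state, or there are two steady states.*

*Proof.* Suppose that $\lambda_p\ge0$ and there is no steady state. The solution starting from a large constant decreases to a limit $\bar u$ that is zero a.e. Hence $\bar u\,g(x,\bar u)=0$ everywhere. By Theorem 3(a) and (9), $g(x,u)<0$ for $u>0$. So $\bar u\equiv0$, and (P) follows by comparison.

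Now suppose that $\lambda_p<0$ and there is at most one steady state. Since $\lambda_p''<0$, there are $\eta>0$ and a nonzero $\psi\ge0$ in $C_c(\Omega)$ with $A\psi\ge\eta\psi$. Then $\varepsilon\psi$ is a subsolution for all small $\varepsilon>0$.

Let $u$ be a nonzero solution. If $u(1,x)=0$, Duhamel's formula gives $\mathcal Ku(t,\cdot)(x)=0$ for $t\le1$. So $u$ vanishes near $x$ for $t\le1$. By connectedness, this forces $u(1,\cdot)>0$ everywhere.

Thus $u(1,\cdot)$ lies between some $\varepsilon\psi$ and a large constant. The solutions starting from these two functions both converge to the unique steady state, so (P) holds. ∎

**Proof of Theorem 1(a).** Suppose that (P) fails. In the first case of Lemma 4.2, let $u=0$ and let $v$ be a steady state. In the second, let $u,v$ be steady states with $v>u$ somewhere. Put
$$b=g(\cdot,u)\le a,\qquad w=(v-u)_+\not\equiv0.$$
Then $\mathcal K+b\le0$ on $L^2$, by Theorem 3(a) in the first case and by (5) in the second. On $\{v>u\}$, (2) gives
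$$(\mathcal K+b)w\ge(\mathcal K+b)(v-u)=v\big(g(x,u)-g(x,v)\big)\ge\gamma w^{1+q}. \tag{10}$$
If $S_\infty=\infty$, Proposition 2.3 gives $w=0$, a contradiction. ∎

**Proof of the upper bound in Theorem 2.** A steady state $v$ satisfies $Av\ge\gamma v^{1+q}$ by (2). If $\lambda_v=\lambda_p\ge-\Psi_n$, apply Proposition 2.3 with $b=a$ and $w=v$. ∎

**Proof of Theorem 3(b).** The principal eigenvalue for $g+\mu$ is $\lambda_p-\mu$. If it is positive, there is no steady state, since a steady state would show $\lambda_p'-\mu\le0$. By Lemma 4.2, apart from the single value $\mu=\lambda_p$, it remains to count the $\mu$ that have two steady states.

Let $v$ and $u$ be steady states for $\mu$ and $\mu'>\mu$ respectively. Put $b=g(\cdot,u)+\mu'$ and $w=(v-u)_+$. As in (10), $(\mathcal K+b)w\ge(\mu'-\mu)w$. Also $(\mathcal K+b)u=0$. If $w\not\equiv0$, then $\lambda_p'(\mathcal K+b)<0\le\lambda_p(\mathcal K+b)$, contrary to Theorem 3(a). So $v\le u$.

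For each $\mu$ with two steady states, choose a point $x$, in a fixed countable dense set, at which they differ. Choose also a rational $\rho$ strictly between their values at $x$. By the ordering just proved, the pair $(x,\rho)$ determines $\mu$. ∎

**Proof of Theorem 3(c).** Suppose that (P) fails, and take $b,w$ as in (10). Since $b\le a$, we have $(1+\eta)w\le\mathcal Kw+h$ for some bounded $h\ge0$ with bounded support. Iteration gives
$$w\le\sum_{i\ge0}(1+\eta)^{-i-1}\mathcal K^ih\in L^2.$$
Hence $0\ge\langle(\mathcal K+b)w,w\rangle\ge\gamma\int w^m$, a contradiction. ∎

**Proof of Corollary 5.** Let $v$ be a positive bounded solution. Let $u$ be another one, or let $u=0$ if $H-a\ge0$. It suffices to show $v\le u$. Choose $\Lambda$ so large that, for $0\le y\le\max(\|u\|_\infty,\|v\|_\infty)$, we have $|g(x,y)|\le\Lambda/2$ and $\Theta(x,y)=y(1+g(x,y)/\Lambda)$ is strictly increasing in $y$.

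By domain monotonicity, $\mathcal K=\Lambda(\Lambda+H)^{-1}$ has a symmetric nonnegative kernel dominated by the whole-space kernel $J$. This $J$ is an even probability density with $1-\hat J(\xi)\le|\xi|^{2s}/\Lambda$. Averaging over $|\xi|\le2^{-k}$ gives $\Psi_k\le C\Lambda^{-1}2^{-2sk}$ in the standard scale. Hence $S_\infty=\infty$.

Put $\theta=1+g(\cdot,u)/\Lambda$. We claim that $\mathcal K-1/\theta\le0$ on $L^2$. If $u>0$, this follows from (5) with $\varphi=\theta u$. If $u=0$, it follows by inverting the operator inequality $\Lambda+H\ge\Lambda\theta$.

Let $w=(\Theta(\cdot,v)-\Theta(\cdot,u))_+$. On $\{w>0\}=\{v>u\}$, (2) gives
$$w\le\theta(v-u)-\gamma\Lambda^{-1}(v-u)^{1+q}.$$
Therefore $\mathcal Kw\ge v-u\ge w/\theta+\gamma'w^{1+q}$ on this set, for some $\gamma'>0$. Proposition 2.3 gives $w=0$. ∎

## 5. A local Poincaré inequality

In Sections 5 and 6, $\Omega=\mathbb R^N$ and $K(x,y)=J(x-y)$. Put $R=L(N+1)$, and let $k_0$ be the least integer with $2^{k_0}\ge R+N+1$. For $f\in L^2_{\rm loc}$, define $D_k(f)\ge0$ by
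$$D_k(f)^2=\frac1{V_k\Phi_k}\iint_{B_{k+k_0}\times B_{k+k_0}}J(x-y)\big(f(x)-f(y)\big)^2dx\,dy .$$

**Lemma 5.1.** *There are linear functionals $\mathcal A_k$ on $L^2_{\rm loc}$ such that*
$$\mathcal A_k1=1,\qquad|\mathcal A_kf|\le\frac C{V_k}\int_{(N+1)B_k}|f|,\qquad|\mathcal A_kf-\mathcal A_{k+1}f|\le C\big(D_k(f)+D_{k+1}(f)\big).$$

*Proof.* By density it suffices to prove the estimates for smooth $f$. Fix $k$. Use coordinates, orthonormal for $|\cdot|_k$, in which $\int_{B_k}z_iz_jJ=\nu_i\delta_{ij}$. Then $\nu_i\ge\Phi_k$. We keep the original Lebesgue measure. Define signed measures $P_{ij}$ by
$$P_{ij}*h(x)=(\nu_i\nu_j)^{-1/2}\int_{B_k}\int_0^1J(z)\,z_iz_j\,h(x+tz)\,dt\,dz .$$
Each $P_{ij}$ is supported in $\bar B_k$, has mass $\delta_{ij}$, and has total variation at most $1$.

By the fundamental theorem of calculus,
$$G_i(x):=\nu_i^{-1/2}\int_{B_k}J(z)z_i\big(f(x+z)-f(x)\big)dz=\sum_jP_{ij}*\big(\nu_j^{1/2}\partial_jf\big)(x).$$
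By Cauchy–Schwarz, $G_i(x)^2\le\int_{B_k}J(z)(f(x+z)-f(x))^2dz$.

Compactly supported measures form a commutative ring under convolution. Let $\pi_k=\det(P_{ij})$, computed in this ring. It has mass $1$, total variation at most $N!$, and support in $N\bar B_k$. Cramer's rule gives
$$\nu_j^{1/2}\,\partial_j(\pi_k*f)=\sum_i\operatorname{adj}(P)_{ji}*G_i .$$
The entries of $\operatorname{adj}(P)$ have total variation at most $(N-1)!$ and support in $(N-1)\bar B_k$. Hence
$$\|\nabla(\pi_k*f)\|_{L^2((R+1)B_k)}\le CV_k^{1/2}D_k(f).$$

Put $\mu_k=V_k^{-1}1_{B_k}*\pi_k$ and $\mathcal A_kf=(\mu_k*f)(0)$. The first two claims are immediate. By Cauchy–Schwarz, $|\nabla(\mu_k*f)|\le CD_k(f)$ on $RB_k$. Thus
$$|(\mu_k*f)(y)-\mathcal A_kf|\le CD_k(f)\qquad(y\in RB_k).$$

Both $\mu_k$ and $\mu_{k+1}$ have integral $1$ and $L^1$ norm at most $N!$. Both vanish outside $RB_k\subset RB_{k+1}$. Therefore $(\mu_k*\mu_{k+1}*f)(0)$ is within $CD_k(f)$ of $\mathcal A_kf$, and within $CD_{k+1}(f)$ of $\mathcal A_{k+1}f$. ∎

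We next build weights. The numbers $\omega_k^*=(V_k^2\Phi_k)^{-1/(q+4)}$ satisfy
$$(\omega_k^*)^mV_k=\sigma_k,\qquad(\omega_k^*)^2V_k\Phi_k=1/\sigma_k. \tag{11}$$
Given $\omega_k\ge0$, not all zero, with $\sum\omega_k^mV_k<\infty$, define
$$w_0=\sum_k\omega_k\zeta_{k+k_0},\qquad w=\sum_{i\ge0}2^{-i}\mathcal K^iw_0,\qquad a_0=-\frac{J*w}{w}.$$
Both series converge uniformly, so $w$ is bounded and continuous. It is positive because $J>0$ near $0$. Since $J*w\le2w$, the function $a_0$ is continuous with values in $[-2,0]$.

The function $w$ is a test function for both $\lambda_p$ and $\lambda_p'$ at $\lambda=0$. So Theorem 3(a) and Lemma 2.2 give
$$\lambda_p(\mathcal K+a_0)=0,\qquad\int w^m\le C\sum_k\omega_k^mV_k. \tag{12}$$

Moreover, $w(x)w(y)\ge\sum_k\omega_k^2\,1_{B_{k+k_0}}(x)1_{B_{k+k_0}}(y)$. Hence $\sum_k\omega_k^2V_k\Phi_kD_k(f)^2\le2\mathcal E_w(f)$. If $\omega_k\ge\omega_k^*$ for $i\le k\le j$, then Lemma 5.1, (11) and Cauchy–Schwarz give
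$$|\mathcal A_if-\mathcal A_jf|^2\le C\,\mathcal E_w(f)\sum_{k=i}^j\sigma_k. \tag{13}$$

## 6. Construction of steady states

Keep $w$ and $a_0$ as above. Fix $\tau>0$, $\delta\ge0$ and $0\le b\in C_c(\mathbb R^N)$. Put
$$Q(y)=\frac{|y|^m}{m\tau^q}-\frac{y^2}2+\Big(\frac12-\frac1m\Big)\tau^2 .$$
On $[0,\infty)$, the function $Q$ is positive except for a nondegenerate zero at $\tau$, and it grows like $y^m$. By scaling, $Q(y)\ge c(y-\tau)^2$ for $y\ge0$.

Let $X$ be the set of bounded measurable functions equal to $\tau$ outside a compact set. For $\chi\in X$, define
$$F(\chi)=\frac12\mathcal E_w(\chi)+\frac1m\int w^m|\chi|^m+\delta\int w^2Q(\chi)-\frac12\int b\,w^2\chi^2 .$$

**Lemma 6.1.** *There are functions $0\le\chi_i\in X$ with $F(\chi_i)\le F(\tau)$ and $\sup_i\mathcal E_w(\chi_i)<\infty$, such that $w\chi_i$ converges in $L^m$ to a function $u$. This limit is either zero or a positive, bounded, continuous solution of*
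$$J*u+\Big(a_0+b+\delta-\delta\Big(\frac u{\tau w}\Big)^q-u^q\Big)u=0. \tag{14}$$

*Proof.* We have $\int bw^2\chi^2\le\|b\|_{m/q}\|w\chi\|_m^2$ and $m>2$. So $F$ is bounded below, and both $\mathcal E_w(\chi)$ and $\|w\chi\|_m$ are bounded on $\{F\le F(\tau)\}$. Take a minimizing sequence $\chi_i$ in this set. Replacing $\chi_i$ by $|\chi_i|$, we may assume $\chi_i\ge0$.

The map $\rho\mapsto F(\sqrt\rho)$ is convex, because $(\sqrt\rho-\sqrt{\rho'})^2$ is jointly convex and $m/2>1$. The square root of a finite convex combination of the $\chi_i^2$ belongs to $X$. The space $L^{m/2}(w^mdx)$ is reflexive. By Mazur's lemma, we may therefore choose the minimizing sequence so that $\chi_i^2$ converges strongly in this space. Then $u_i=w\chi_i$ converges in $L^m$ to some $u\ge0$.

Let $\phi$ be bounded with compact support. Then $F(\chi_i+\phi)-F(\chi_i)\ge-o(1)$, and
$$\tfrac12\mathcal E_w(\chi_i+\phi)-\tfrac12\mathcal E_w(\chi_i)=-\int w\phi\,(J*u_i+a_0u_i)+\tfrac12\mathcal E_w(\phi).$$
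The other terms of $F(\chi_i+\phi)-F(\chi_i)$ are integrals over $\operatorname{supp}\phi$, where $\chi_i\to u/w$ in $L^m$. So every term passes to the limit. Replacing $\phi$ by $\varepsilon\phi$ and letting $\varepsilon\to0^\pm$ gives (14) a.e.

Since $u\in L^m$, the function $J*u$ is bounded. Equation (14) gives $u^{1+q}\le J*u+(b+\delta)u$, so $u$ is bounded. Lemma 4.1 completes the proof. ∎

**Proof of Theorem 1(b).** Take $\omega_k=\omega_k^*$ for all $k$. This is allowed because $\Sigma_\infty<\infty$.

Fix a nonzero $b_1\ge0$ in $C_c(\mathbb R^N)$. The eigenvalue $\lambda_v(\mathcal K+a_0+tb_1)$ is continuous in $t\ge0$. It vanishes at $t=0$ by (12), and it tends to $-\infty$ by (9). So we can choose $b=tb_1$ such that $a=a_0+b$ has $\lambda_p=\lambda$.

For each $\tau>0$, let $u_\tau$ be given by Lemma 6.1 with $\delta=0$. Since $\chi_i-\tau\in L^1$, we have $\mathcal A_j\chi_i\to\tau$ as $j\to\infty$. Hence (13) gives
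$$|\mathcal A_k\chi_i-\tau|^2\le C\,\sup_l\mathcal E_w(\chi_l)\sum_{j\ge k}\sigma_j .$$
Let $i\to\infty$ and then $k\to\infty$. We obtain
$$\lim_{k\to\infty}\mathcal A_k(u_\tau/w)=\tau .$$
Thus the $u_\tau$, $\tau>0$, are nonzero and pairwise distinct. By (14), they are steady states of (3). ∎

**Proof of the lower bound in Theorem 2.** Fix $n$. Take
$$\omega_0=(\Sigma_n/V_0)^{1/m}\ge\omega_0^*,\qquad\omega_k=\omega_k^*\ \ (1\le k\le n),\qquad\omega_k=0\ \ (k>n).$$
Apply Lemma 6.1 with $b=0$, $\delta=\Phi_n$ and $\tau^q=\varepsilon\Sigma_n^{-2}$, where $\varepsilon>0$ is chosen below. All terms of $F$ are now nonnegative. By (12),
$$F(\chi_i)\le F(\tau)\le C\tau^m\Sigma_n=C\varepsilon\tau^2/\Sigma_n .$$

By (13), $|\mathcal A_0\chi_i-\mathcal A_n\chi_i|^2\le C\varepsilon\tau^2$. Since $w\ge\omega_n$ on $(N+1)B_n$, we also have
$$|\mathcal A_n\chi_i-\tau|^2\le\frac C{V_n}\int_{(N+1)B_n}(\chi_i-\tau)^2\le\frac{C\,F(\chi_i)}{\omega_n^2V_n\Phi_n}\le C\sigma_nF(\chi_i)\le C\varepsilon\tau^2 .$$
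Choose $\varepsilon=\varepsilon(N,L,q)$ so small that these two estimates give $\mathcal A_0\chi_i\ge\tau/2$. Then $\mathcal A_0(u/w)\ge\tau/2$. By Hölder's inequality,
$$\int_{(N+1)B_0}u^m\ge c\,\omega_0^mV_0\tau^m\ge c\,\Sigma_n^{1-2m/q}=c\,\Sigma_n^{-m\kappa}.$$

By (14), $u$ is a subsolution of (3) with $a=a_0+\Phi_n$. So it lies below a steady state. For this $a$ we have $\lambda_p=-\Phi_n\ge-\Psi_n$. Covering $(N+1)B_0$ by $C$ translates of $B_0$ finishes the proof. ∎

## 7. Kernels that are not even: proof of Theorem 4

The set $D=\{z:J(z)\ne J(-z)\}$ is nonempty and bounded. Choose $z\in D$ with $2|z|>\sup_{y\in D}|y|$. Then $J(nz)=J(-nz)$ for $n\ge2$. So the finite sum
$$\Lambda(t)=\sum_{n\in\mathbb Z}J(nz)e^{-tn}$$
satisfies $\Lambda'(0)=J(-z)-J(z)\ne0$. Fix $t$ with $2\eta:=\Lambda(0)-\Lambda(t)>0$.

Let $\beta$ be a continuous probability density supported in $\{|x|<\varepsilon\}$. Put
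$$\ell(x)=t\,\frac{x\cdot z}{|z|^2},\qquad\psi(x)=\sum_{n\in\mathbb Z}\beta(x-nz),\qquad\varphi=(\psi+\varepsilon)e^{\ell},\qquad a_0=-\frac{J*\varphi}{\varphi}.$$
The function $a_0$ is continuous. It is bounded because $J$ has compact support and $\psi+\varepsilon$ is bounded above and below.

By uniform continuity of $J$, as $\varepsilon\to0$,
$$J*\psi=\Lambda(0)+o(1),\qquad e^{-\ell}J*\varphi=\Lambda(t)+o(1),$$
uniformly on $\operatorname{supp}\psi$. For small $\varepsilon$, it follows that
$$J*\psi+a_0\psi\ge J*\psi-e^{-\ell}J*\varphi\ge\eta\quad\text{on }\operatorname{supp}\psi .$$
Elsewhere the left side is nonnegative.

Put $\theta=\eta/(2\max\psi)$ and $a=a_0-\theta$. Then $(A+\theta)\varphi=0$ and $(A-\theta)\psi\ge0$. Hence $\lambda_p\ge\theta$ and $\lambda_p'\le-\theta$. A small multiple of $\psi$ is a subsolution of (3), so a steady state exists by the discussion after Lemma 4.1. ∎
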